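\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand\res{\mathbin{\llcorner}}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\calL{\mathcal{L}}
\newcommand\calH{\mathcal{H}}
\newcommand\calF{\mathcal{F}}
\newcommand\calP{\mathcal{P}}
\newcommand\qc{\mathrm{qc}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Per{\operatorname{Per}}
\newcommand\dx{\,\mathrm{d}x}
\newcommand\dH{\,\mathrm{d}\mathcal{H}^{n-1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large Superlinear free-discontinuity models:\\[1.5mm]
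general growth and unconditional phase-field approximation}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
We prove lower semicontinuity and relaxation for anisotropic free-discontinuity energies whose surface density is superlinear for small jumps, at an arbitrary rate. This includes the Read--Shockley law. We also prove $\Gamma$-convergence of vector-valued superlinear phase-field models without the projection property. In particular, the lower and upper surface densities introduced by Conti, Focardi and Iurlano always coincide.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}
Cracks in solids and grain boundaries in polycrystals are described by energies of the form
\begin{equation}\label{e:H}
H(u)=\int_\Omega\Psi(\nabla u)\dx+\int_{J_u}g([u],\nu_u)\dH,
\end{equation}
where $u\in SBV(\Omega;\R^m)$ has jump set $J_u$, jump $[u]$ and normal $\nu_u$. We always assume that $\Psi:\R^{m\times n}\to[0,\infty)$ is continuous and that, for some $q>1$,
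\begin{equation}\label{e:Psi}
\tfrac1c|\xi|^q-c\le\Psi(\xi)\le c(|\xi|^q+1).
\end{equation}
Our subject is the \emph{superlinear} regime, in which $g(z,\nu)\to0$ and $g(z,\nu)/|z|\to\infty$ as $z\to0$. A bound on the energy then rules out a Cantor part, but does not bound $\calH^{n-1}(J_u)$. For this reason the classical results \cite{AB90,Amb90,BFLM02} on anisotropic surface energies do not apply.

Conti, Focardi and Iurlano \cite{CFI25b} treated lower semicontinuity, relaxation and phase-field approximation in this regime, subject to two restrictions. First, $g$ has to behave like a power $|z|^\gamma$, $\gamma\in(0,1)$, near zero. As they point out, this excludes anisotropic densities with the Read--Shockley growth $|z|\,|\ln|z||$ (see \cite{FGS25}). Second, their lower and upper bounds for the $\Gamma$-limit involve two surface densities, whose equality is left open in general. We remove both restrictions.

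A \emph{modulus} is a continuous, nondecreasing, subadditive function $g_0:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. It is \emph{superlinear} if $g_0(r)/r\to\infty$ as $r\to0$. We consider Borel functions $g:\R^m\times S^{n-1}\to[0,\infty)$ such that
\begin{gather}
g(z,\nu)=g(-z,-\nu),\label{e:sym}\\
g_0(|z|)\le g(z,\nu)\le g_1(|z|),\label{e:growth}\\
g(z',\nu)\le c\,g(z,\nu)\quad\text{whenever }|z_i'|\le|z_i|\text{ for }i=1,\dots,m,\label{e:mon}
\end{gather}
where $g_0$ is a superlinear modulus and $g_1$ is a modulus with $g_1\le c(1+g_0)$. In the setting of \cite{CFI25b} one has $g_1=cg_0$, and then \eqref{e:mon} holds automatically. In general $g$ may grow at different rates for different normals and for different components of the jump.

\begin{theorem}\label{t:lsc}
Let $g$ be $BV$-elliptic and satisfy \eqref{e:sym}--\eqref{e:mon}. Let $u_j,u\in(GSBV(\Omega))^m$, with $u_j\to u$ in measure and $(\nabla u_j)_j$ equiintegrable on compact subsets of $\Omega$. Then
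\[
\int_{J_u}g([u],\nu_u)\dH\le\liminf_{j\to\infty}\int_{J_{u_j}}g([u_j],\nu_{u_j})\dH.
\]
\end{theorem}

As in \cite{Amb90,CFI25b}, the proof rounds $u_j$ to a shifted lattice, and as in \cite{CFI25b} the mesh is selected so that jumps of intermediate size carry little energy. The new point is that, on average over the shifts, rounding multiplies the cost of \emph{every} jump by at most a fixed constant. The intermediate range may therefore be arbitrarily wide, and no rate of superlinearity is needed.

\begin{theorem}\label{t:relax}
Let $\Psi$ satisfy \eqref{e:Psi} and let $g$ satisfy \eqref{e:sym}--\eqref{e:mon}. Set $H=\infty$ outside $SBV(\Omega;\R^m)$. The relaxation of $H$ in $L^1(\Omega;\R^m)$ is
\begin{equation}\label{e:Hbar}
\overline H(u)=\int_\Omega\Psi^\qc(\nabla u)\dx+\int_{J_u}g_{BV}([u],\nu_u)\dH
\end{equation}
if $u\in(GSBV(\Omega))^m$ and $\nabla u\in L^q(\Omega;\R^{m\times n})$, and $\overline H(u)=\infty$ otherwise.
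\end{theorem}

Here $\Psi^\qc$ is the largest quasiconvex function below $\Psi$, and $g_{BV}$ is the largest $BV$-elliptic function below $g$. Compared with \cite[Theorem~1.3]{CFI25b}, neither power growth nor any continuity of $g$ is required. Superlinearity cannot be omitted, since $\overline H$ is finite on all of $BV$ if $g\le c|z|$.

We turn to phase-field models, written in terms of a damage variable $s$ which is $0$ in the sound material. For $(u,s)\in W^{1,q}(\Omega;\R^m\times[0,1])$ let
\begin{equation}\label{e:Feps}
\calF_\eps(u,s):=\int_\Omega\Big(\varphi\big(\eps^{q-1}f^q(s)\big)\Psi(\nabla u)+\frac{W(s)}\eps+\eps^{q-1}|\nabla s|_*^q\Big)\dx,
\end{equation}
and let $\calF_\eps:=\infty$ elsewhere in $L^1(\Omega;\R^{m+1})$. Here $|\cdot|_*$ is any norm on $\R^n$. With $q':=q/(q-1)$, we assume:
\begin{itemize}
\item[(H1)] $\Psi$ satisfies \eqref{e:Psi}, and $\Psi_\infty(\xi):=\lim_{t\to\infty}t^{-q}\Psi(t\xi)$ exists uniformly for $|\xi|=1$;
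\item[(H2)] $\varphi:[0,\infty]\to[0,1]$ is continuous and nondecreasing, $\varphi(\infty)=1$, and $\varphi(r)/r\to1$ as $r\to0$;
\item[(H3)] $f:(0,1]\to[0,\infty)$ is continuous, nonincreasing and vanishes exactly at $1$; we set $f(0):=\infty$;
\item[(H4)] $W:[0,1]\to[0,\infty)$ is continuous, nondecreasing, vanishes exactly at $0$, and $W(t)\le cW(t/2)$;
\item[(H5)] $\sigma(t):=f(t)W(t)^{1/q'}\to\infty$ as $t\to0$.
\end{itemize}

\begin{theorem}\label{t:gamma}
Assume (H1)--(H5). As $\eps\to0$, the functionals $\calF_\eps$ $\Gamma$-converge in $L^1(\Omega;\R^{m+1})$ to
\[
\calF(u,s):=\int_\Omega\Psi^\qc(\nabla u)\dx+\int_{J_u}g([u],\nu_u)\dH
\]
if $u\in(GSBV(\Omega))^m$, $\nabla u\in L^q(\Omega;\R^{m\times n})$ and $s=0$ a.e., and $\calF(u,s):=\infty$ otherwise. The density $g$ is given by the cell formula \eqref{e:cell}. It is continuous and $BV$-elliptic, and $\frac1Cg_0(|z|)\le g(z,\nu)\le Cg_0(|z|)$ for the superlinear modulus
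\begin{equation}\label{e:g0}
g_0(r):=\inf_{0<t\le1}\big(\Phi(t)+r\sigma(t)\big),\qquad\Phi(t):=\int_0^tW^{1/q'}.
\end{equation}
\end{theorem}

The model of \cite{CFI25b} corresponds to $v=1-s$, $\varphi(r)=1\wedge r$, $f(t)=\ell(1-t)t^{-p}$ with $p>1$, the Euclidean norm, and $W$ a multiple of $t^{q'}$. Its $\Gamma$-convergence is proved in \cite[Theorem~1.4]{CFI25b} under the \emph{projection property} $\Psi_\infty(\xi)\ge\Psi_\infty(\xi\nu\otimes\nu)$, which makes the cell problem one-dimensional. Already for $m=1$, this property fails for every positive quadratic form which is not a multiple of $|\xi|^2$. Without it one-dimensional profiles need not be optimal, see Remark~\ref{r:1d}. Theorem~\ref{t:gamma} also covers growth other than powers. For $W(t)=t^{q'}$ and $f(t)=|\ln t|/t$ one finds the Read--Shockley law $g_0(r)=\frac r2(1+|\ln r|)$, $r\le1$.

Models of this type go back to \cite{CFI16}. General $\varphi$, $f$ and $W$ were introduced, in one dimension, in \cite{ACF25}. A related approximation of grain boundary energies with lattice symmetry is studied in \cite{CCGM26}. The vector-valued problem in which $\sigma$ has a finite positive limit, and a Cantor part appears, is solved for $q=2$ in \cite{CFI24,Col26}. The paper \cite{Col26} sets the superlinear regime aside because of the gap between the two densities of \cite{CFI25b}.

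That gap is caused by the saturation of the elastic coefficient, which allows $u$ to vary where $s$ is very small. We close it in Proposition~\ref{p:rigid}. We make $u$ locally constant where $s$ lies below a well-chosen level, and open shallow diffuse cracks between the pieces. The remaining parts of the proof follow the scheme of \cite{CFI24,CFI25b}.

Two questions beyond the setting of \cite{CFI25b} are not settled here. We do not know whether \eqref{e:mon} is needed when $g_1/g_0$ is unbounded, nor whether the doubling condition in (H4) is needed.

Sections~\ref{s:lsc}, \ref{s:relax} and \ref{s:pf} contain the proofs of Theorems~\ref{t:lsc}, \ref{t:relax} and \ref{t:gamma}, in this order.

\subsection{Notation}
The set $\Omega\subset\R^n$ is open and bounded, with Lipschitz boundary. We write $Q^\nu$ for an open unit cube centred at $0$ with a face orthogonal to $\nu$, and set $Q^\nu_T:=TQ^\nu$ and $u_{z,\nu}:=z\chi_{\{x\cdot\nu>0\}}$. Constants $C$ depend only on the data, and further dependences are shown by subscripts. By subadditivity, every modulus satisfies $g_0(r)\le\lambda+C_\lambda r$ for all $\lambda>0$, and $r\le C_Rg_0(r)$ for $r\le R$.

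We follow \cite{AFP} for $BV$ functions. We denote by $PC(A)$ the set of $u\in SBV(A;\R^m)$ with $\nabla u=0$ and $\calH^{n-1}(J_u)<\infty$. We denote by $PA$ the set of maps which are affine in the interior of each simplex of a locally finite decomposition of $\R^n$. The componentwise truncation of $u$ to $[-K,K]$ is $u^K$, so that $u\in(GSBV)^m$ means $u^K\in SBV_{\rm loc}$ for all $K$. For Borel sets $B$ we put
\[
H_g(u;B):=\int_{J_u\cap B}g([u],\nu_u)\dH,
\]
with value $\infty$ if the traces of $u$ are infinite on a non-negligible part of $J_u\cap B$. The set $B$ is omitted if it is the whole domain. If $H_g(u)<\infty$, then \eqref{e:mon} and dominated convergence give
\begin{equation}\label{e:trunc}
\lim_{K\to\infty}H_g(u^K)=H_g(u).
\end{equation}
We shall use three standard facts.
\begin{itemize}
\item[(F1)] If $u_j\in(GSBV(A))^m$ converge in measure to $u$ and $\|\nabla u_j\|_{L^1(A)}+\int_{J_{u_j}}1\wedge|[u_j]|\dH$ is bounded, then $u^K\in BV(A;\R^m)$ for all $K$, and the traces of $u$ are finite $\calH^{n-1}$-a.e.\ on $J_u$ (see \cite{DMT22}).
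\item[(F2)] Let $\mu$ be a finite positive Borel measure and let $J$ be countably $\calH^{n-1}$-rectifiable with normal $\nu$. Then $\Theta_\mu(x):=\lim_{\rho\to0}\rho^{1-n}\mu(x+\rho\overline{Q^{\nu(x)}})$ exists and is finite for $\calH^{n-1}$-a.e.\ $x\in J$, and $\mu\ge\Theta_\mu\calH^{n-1}\res J$. If $\mu\res J=h\calH^{n-1}\res J$, then $\Theta_\mu=h$ a.e.\ on $J$. This is the Besicovitch derivation theorem, applied on the $C^1$ pieces of $J$.
\item[(F3)] If a family of closed cubes, of any orientation, contains arbitrarily small cubes centred at $\mu$-a.e.\ point, then a countable disjoint subfamily has full $\mu$-measure (Morse's covering theorem, see \cite{FL07}).
\end{itemize}

\section{Lower semicontinuity}\label{s:lsc}
In this section and the next, $g$ satisfies \eqref{e:sym}--\eqref{e:mon}.

\subsection{The cell problem for piecewise constant functions}
A \emph{competitor} for $(z,\nu)$ is a function $w\in PC(Q^\nu)$ which equals $u_{z,\nu}$ near $\partial Q^\nu$. Set
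\[
\hat g(z,\nu):=\inf\{H_g(w;Q^\nu):\ w\text{ is a competitor for }(z,\nu)\}.
\]
Then $\hat g\le g$, and by definition $g$ is $BV$-elliptic if $\hat g=g$.

Let $w$ be a competitor on a possibly different unit cube $Q^\nu_*$. Arrange translates of $\frac1jQ_*^\nu$ in a grid along $\nu^\perp$. Insert a rescaled copy of $w$ in each one contained in $Q^\nu$, and use $u_{z,\nu}$ elsewhere. This gives competitors $w^{(j)}$ on $Q^\nu$, equal to $u_{z,\nu}$ for $|x\cdot\nu|\ge\frac1{2j}$, with
\begin{equation}\label{e:tile}
w^{(j)}\to u_{z,\nu}\text{ in }L^1(Q^\nu;\R^m),\qquad H_g(w^{(j)};Q^\nu)\to H_g(w;Q_*^\nu).
\end{equation}
In particular $\hat g$ does not depend on the choice of the cube. The next lemma adapts Step~3 in the proof of \cite[Proposition~1.1]{CFI25b}.

\begin{lemma}\label{l:glue}
If $w_j\in PC(Q^\nu)$ converge in measure to $u_{z,\nu}$, then $\hat g(z,\nu)\le\liminf_jH_g(w_j;Q^\nu)$.
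\end{lemma}
\begin{proof}
We may assume that $H_g(w_j)$ has a finite limit. The function $\phi_j:=g_0(|w_j-u_{z,\nu}|)$ is constant on the elements of a Caccioppoli partition. Since $g_0$ is subadditive and monotone, $|D\phi_j|(Q^\nu)\le H_g(w_j)+g_0(|z|)$. As $\phi_j\to0$ in measure, Poincar\'e's inequality and compactness in $BV$ give $\phi_j\to0$ in $L^1$. For every $\lambda>0$ we have $g_1\le\lambda+C_\lambda g_0$. Hence also $g_1(|w_j-u_{z,\nu}|)\to0$ in $L^1$.

Fix $\delta\in(0,1)$. By Fubini's theorem there are $r_j\in(1-\delta,1)$ such that the traces satisfy $\int_{\partial Q^\nu_{r_j}}g_1(|w_j-u_{z,\nu}|)\dH\to0$. The function equal to $w_j$ in $Q^\nu_{r_j}$ and to $u_{z,\nu}$ outside is a competitor. Its energy is at most $H_g(w_j)+o(1)+n\delta g_1(|z|)$. Let $j\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{l:hat}
The function $\hat g$ satisfies \eqref{e:sym}--\eqref{e:mon}, is subadditive in $z$, and is continuous.
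\end{lemma}
\begin{proof}
Let $w$ be a competitor for $(z,\nu)$. Then $w-z$ is one for $(-z,-\nu)$, which gives \eqref{e:sym}. On almost every segment crossing $Q^\nu$ in direction $\nu$ the jumps of $w$ add up to $z$. Slicing and subadditivity of $g_0$ yield $H_g(w)\ge g_0(|z|)$, and \eqref{e:growth} follows. If $|z_i'|\le|z_i|$ for all $i$, then $z'=\Lambda z$ for a diagonal matrix $\Lambda$ with entries in $[-1,1]$. The function $\Lambda w$ is a competitor for $(z',\nu)$ with $H_g(\Lambda w)\le cH_g(w)$. This gives \eqref{e:mon}.

Let now $z'$ be arbitrary and let $w'$ be a competitor for $(z',\nu)$. The functions $w^{(j)}$ and $w'^{(j)}(\cdot-\frac2j\nu)$ have disjoint jump sets, and their sum tends to $u_{z+z',\nu}$. Subadditivity follows from \eqref{e:tile} and Lemma~\ref{l:glue}. In particular $|\hat g(z,\nu)-\hat g(z',\nu)|\le g_1(|z-z'|)$.

If $\nu'\ne\nu$ is close to $\nu$, we can choose $Q^{\nu'}$ and $r\in[1-C|\nu-\nu'|,1)$ with $Q_r^{\nu'}\subset\subset Q^\nu$. Rescale a competitor for $(z,\nu')$ to $Q^{\nu'}_r$ and extend it by $u_{z,\nu}$. The additional jumps have size $|z|$ and area at most $C|\nu-\nu'|$. Thus $\hat g(z,\nu)\le\hat g(z,\nu')+Cg_1(|z|)|\nu-\nu'|$, and the same holds with $\nu$ and $\nu'$ exchanged.
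\end{proof}

\subsection{Lower semicontinuity for surface energies}
For a mesh $\eps>0$ and a shift $\rho\in[0,1)^m$ define $\pi:\R^m\to\eps\Z^m$ by
\[
\pi_i(y):=\eps\lfloor y_i/\eps+\rho_i\rfloor.
\]
We write $\E$ for the average over $\rho$. Then $|\pi(y)-y|\le\sqrt m\eps$ and $\E\,\pi(y)=y$. Let $A$ be open and bounded, and let $u\in BV(A;\R^m)$ be bounded. Up to a constant, $\pi_i(u)$ is a finite sum of the functions $\eps\chi_{\{u_i\ge\eps(k-\rho_i)\}}$, $k\in\Z$. By the coarea formula, $\pi(u)\in PC(A)$ for a.e.\ $\rho$, and
\begin{equation}\label{e:coarea}
\E\,|D\pi_i(u)|(B)\le|Du_i|(B)\qquad\text{for every Borel set }B\subset A.
\end{equation}

\begin{proposition}\label{p:round}
Let $g$ be subadditive in $z$, and let $\kappa\in(0,1)$. For every bounded open set $A$ and every bounded $u\in SBV(A;\R^m)$ there is $w\in PC(A)$ with $\|w-u\|_{L^\infty}\le\kappa$ and
\[
H_g(w)\le(1+C\kappa)H_g(u)+C_\kappa\|\nabla u\|_{L^1(A)}.
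\]
The constants do not depend on $A$ or $u$.
\end{proposition}
\begin{proof}
{\bf Step~1. Rounding a single jump.}
Let $y,y'\in\R^m$, $z:=y-y'$ and $Z:=\pi(y)-\pi(y')$. Then $|Z_i-z_i|\le\eps$. Since $\pi_i$ is monotone and $\E Z_i=z_i$, we have $\E|Z_i|=|z_i|$. We claim that
\begin{align}
\E\,g(Z,\nu)&\le g(z,\nu)+g_1(\sqrt m\eps),\label{e:large}\\
\E\,g(Z,\nu)&\le\sqrt m\,|z|\,g_1(\eps)/\eps,\label{e:small}\\
\E\,g(Z,\nu)&\le2mc\,g(z,\nu).\label{e:medium}
\end{align}
The first bound follows from subadditivity. So does the second, because
\begin{equation}\label{e:lattice}
g(Z,\nu)\le\frac{g_1(\eps)}\eps\sum_i|Z_i|\qquad\text{for all }Z\in\eps\Z^m.
\end{equation}
For the third, note that $Z_i=0$ if $z_i=0$. If $Z_i\ne0$, let $N:=\lceil|Z_i|/|z_i|\rceil$. Subadditivity and \eqref{e:mon} give
\[
g(Z_ie_i,\nu)\le Ng\Big(\frac{Z_i}Ne_i,\nu\Big)\le c\Big(1+\frac{|Z_i|}{|z_i|}\Big)g(z,\nu).
\]
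Averaging and summing over $i$ proves \eqref{e:medium}.

{\bf Step~2. Choice of the mesh.}
Let $K:=\lceil1/\kappa\rceil$ and $r_0:=1$. Given $r_k$, choose $\eps_k\in(0,\kappa/\sqrt m)$ with $g_1(\sqrt m\eps_k)\le\kappa g_0(r_k)$. Then use superlinearity to choose $r_{k+1}\in(0,r_k)$ such that
\[
\sqrt m\,r\,g_1(\eps_k)/\eps_k\le g_0(r)\qquad\text{for all }r\le r_{k+1}.
\]
These numbers do not depend on $u$. The sets $J_k:=\{x\in J_u:r_{k+1}<|[u]|<r_k\}$ are disjoint, so $H_g(u;J_k)\le\kappa H_g(u)$ for some $k\in\{0,\dots,K-1\}$. We take $\eps:=\eps_k$.

{\bf Step~3. Estimates.}
The set $J_u$ is $\sigma$-finite. By Fubini's theorem, for a.e.\ $\rho$ the map $\pi$ is constant near $u^+(x)$ and near $u^-(x)$ for $\calH^{n-1}$-a.e.\ $x\in J_u$. At these points the traces of $\pi(u)$ are $\pi(u^\pm)$. We apply \eqref{e:large} where $|[u]|\ge r_k$, \eqref{e:small} where $|[u]|\le r_{k+1}$, and \eqref{e:medium} on $J_k$. This gives
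\[
\E\,H_g(\pi(u);J_u)\le(1+\kappa+2mc\kappa)H_g(u).
\]
By \eqref{e:lattice} and \eqref{e:coarea}, the average of $H_g(\pi(u);A\setminus J_u)$ is at most $\sqrt m\,\eps^{-1}g_1(\eps)\|\nabla u\|_{L^1}$. As $\eps$ ranges in a finite set determined by $\kappa$, the function $w:=\pi(u)$ has the stated properties for a suitable shift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lsc}]
{\bf Step~1. Blow-up.}
We use the method of \cite{FM93}. Fix an open set $A\subset\subset\Omega$. Along a subsequence we may assume that $H_g(u_j)$ tends to its lower limit and that this is finite. We may also assume that $g([u_j],\nu_{u_j})\calH^{n-1}\res J_{u_j}$ converges weakly-$*$ to a measure $\mu$, and that $|\nabla u_j|\rightharpoonup h$ in $L^1(A)$.

By (F1) and (F2), at $\calH^{n-1}$-a.e.\ $x\in J_u\cap A$ the traces of $u$ are finite, $\Theta_\mu(x)<\infty$, and $\Theta_{h\calL^n}(x)=0$. Fix such a point, and let $z:=[u](x)$ and $\nu:=\nu_u(x)$. By (F2) it suffices to show that $g(z,\nu)\le\Theta_\mu(x)$. From the maps $u_j(x+\rho\,\cdot)-u^-(x)$ we select a diagonal sequence $v_j$ with
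\[
v_j\to u_{z,\nu}\text{ in measure in }Q^\nu,\quad\|\nabla v_j\|_{L^1(Q^\nu)}\to0,\quad\limsup_jH_g(v_j;Q^\nu)\le\Theta_\mu(x).
\]
By \eqref{e:trunc} we may assume that each $v_j$ is bounded, and hence in $SBV$.

{\bf Step~2. Conclusion.}
Since $g=\hat g$, it is subadditive by Lemma~\ref{l:hat}. Let $\kappa_j\to0$ so slowly that $C_{\kappa_j}\|\nabla v_j\|_{L^1}\to0$. Proposition~\ref{p:round} gives $w_j\in PC(Q^\nu)$, converging in measure to $u_{z,\nu}$, with $\limsup_jH_g(w_j)\le\Theta_\mu(x)$. Lemma~\ref{l:glue} completes the proof.
\end{proof}

\subsection{Lower semicontinuity for bulk energies}
For the bulk term no new argument is needed. We quote \cite[Propositions~1.2 and~2.3]{CFI25b}, which build on \cite{Kri99}. Neither requires power growth of the modulus.

\begin{proposition}\label{p:bulk}
(i) Let $h\ge0$ be continuous and quasiconvex, with $h(\xi)\le C(1+|\xi|^r)$ for some $r\ge1$. Let $u_j,u\in(GSBV(\Omega))^m$ with $u_j\to u$ in measure. Assume that $\|\nabla u_j\|_{L^r}+\int_{J_{u_j}}g_0(|[u_j]|)\dH$ is bounded for some superlinear modulus $g_0$. Then $\int_\Omega h(\nabla u)\dx\le\liminf_j\int_\Omega h(\nabla u_j)\dx$.

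(ii) Let $\Psi$ satisfy \eqref{e:Psi} and set $h_L:=\Psi\wedge L\Psi^{1/q}$. Then $h_L^\qc\uparrow\Psi^\qc$ pointwise as $L\to\infty$.
\end{proposition}

\section{Relaxation}\label{s:relax}
We prove the upper bound by modifying $u$ directly in small cubes, so that no density theorem and no continuity of $g$ are needed. The first lemma is classical.

\begin{lemma}\label{l:qc}
Let $A$ be open and bounded, $F\in L^q(A;\R^{m\times n})$ and $\delta>0$. There is a Lipschitz map $\phi$ with compact support in $A$ such that $|\phi|\le\delta$ and $\int_A\Psi(F+\nabla\phi)\dx\le\int_A\Psi^\qc(F)\dx+\delta$.
\end{lemma}
\begin{proof}
Let $Q$ be the unit cube and let $x$ be an $L^q$-Lebesgue point of $F$. By \cite[Theorem~6.9]{Dac08} there is $\phi_x\in W_0^{1,\infty}(Q;\R^m)$ with $\int_Q\Psi(F(x)+\nabla\phi_x)<\Psi^\qc(F(x))+\delta$. Both $\Psi$ and $\Psi^\qc$ are continuous with $q$-growth. Hence, for small $\rho$, the map $\rho\phi_x((\cdot-x)/\rho)$ is bounded by $\delta$ and satisfies the desired inequality on $x+\rho Q$ with error $\delta\rho^n$. By (F3) there are finitely many disjoint closed cubes of this kind in $A$, outside which the integral of $\Psi(F)$ is at most $\delta$. Add the corresponding maps and rename $\delta$.
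\end{proof}

\begin{lemma}\label{l:surf}
Let $A$ be open and bounded, $u\in SBV(A;\R^m)$ and $\delta\in(0,1)$. Assume that (a) $H_g(u)<\infty$, or that (b) $u$ is bounded and $H_{\hat g}(u)<\infty$. Then there are countably many disjoint closed cubes in $A$, of total volume at most $\delta$, and $u'\in SBV(A;\R^m)$, piecewise constant in each cube and equal to $u$ elsewhere, such that
\[
\|u'-u\|_{L^1}\le\delta,\qquad H_g(u')\le H_{\hat g}(u)+\delta.
\]
In case (a) finitely many cubes suffice.
\end{lemma}
\begin{proof}
{\bf Step~1. Choice of the cubes.}
The measure $\mu:=\hat g([u],\nu_u)\calH^{n-1}\res J_u$ is finite and has the same null sets as $\calH^{n-1}\res J_u$. Fix an open set $O$ with $J_u\subset O\subset A$ and $\calL^n(O)\le\delta$. For $x\in J_u$ write $z=[u](x)$, $\nu=\nu_u(x)$ and
\begin{equation}\label{e:ux}
u_x:=u^-(x)+u_{z,\nu}(\cdot-x).
\end{equation}
We have $\int_{x+\rho Q^\nu}|u-u_x|=o(\rho^n)$. By (F2), Fubini's theorem and the bound $g_1(r)\le\lambda+C_\lambda r$, for $\mu$-a.e.\ $x$ there are arbitrarily small cubes $Q=x+\rho\overline{Q^\nu}\subset O$ such that $|Du|(\partial Q)=0$, $\int_Q|u-u_x|\le\rho^n/2$, and
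\[
\rho^{n-1}\hat g(z,\nu)<(1+\delta)\mu(Q),\qquad\int_{\partial Q}\big(g_1(|u-u_x|)+|u-u_x|\big)\dH\le\delta\mu(Q).
\]
By \eqref{e:tile} and scaling, each such cube carries a piecewise constant function $w_Q$, equal to $u_x$ near $\partial Q$, with $H_g(w_Q)\le(1+\delta)\mu(Q)$ and $\int_Q|w_Q-u_x|\le\rho^n/2$. By (F3), a disjoint sequence $(Q_i)$ of these cubes covers $\calH^{n-1}$-almost all of $J_u$.

{\bf Step~2. Construction.}
In case (a), choose $N$ with $H_g(u;A\setminus\bigcup_{i\le N}Q_i)\le\delta$, and replace $u$ by $w_{Q_i}$ in $Q_i$ for $i\le N$.

In case (b), choose $N$ with $\sum_{i>N}\mu(Q_i)\le\delta$. For $i>N$, truncate $w_{Q_i}$ componentwise at the level $\|u\|_{L^\infty}$. This preserves the boundary values and the $L^1$ estimate. By \eqref{e:mon} it multiplies the energy by at most $c$, and it ensures $|Dw_{Q_i}|(Q_i)\le C_u\mu(Q_i)$. Therefore the series
\[
u':=u+\sum_i(w_{Q_i}-u)\chi_{Q_i}
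\]
converges absolutely in $BV$, and $u'\in SBV$. The derivative of the $i$-th term is concentrated on $Q_i$. Hence $J_{u'}\subset\bigcup_iQ_i$ up to a null set, and the jumps on $Q_i$ are those produced by the $i$-th replacement.

In both cases $\|u'-u\|_{L^1}\le\calL^n(O)$ and $H_g(u')\le(1+2\delta)\mu(A)+C\delta$. It remains to rename $\delta$.
\end{proof}

\begin{corollary}\label{c:env}
The function $\hat g$ is $BV$-elliptic, and $\hat g=g_{BV}$.
\end{corollary}
\begin{proof}
Let $w$ be a competitor for $(z,\nu)$. Then $H_g(w)<\infty$, and the function $w'$ given by Lemma~\ref{l:surf}(a) is again a competitor. Thus $\hat g(z,\nu)\le H_g(w')\le H_{\hat g}(w)+\delta$, so $\hat g$ is $BV$-elliptic. Conversely, a $BV$-elliptic function $h\le g$ satisfies $h(z,\nu)\le H_h(w)\le H_g(w)$ for all competitors, and so $h\le\hat g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:relax}]
Let $u_j\to u$ in $L^1$ with $H(u_j)$ bounded. The closure theorem \cite[Theorem~4.7]{AFP}, applied to the truncations $u_j^K$, shows that $u\in(GSBV(\Omega))^m$ and $\nabla u\in L^q$. The lower bound follows from Proposition~\ref{p:bulk}(i) for $\Psi^\qc$ and from Theorem~\ref{t:lsc} for $\hat g$. The latter applies by Lemma~\ref{l:hat} and Corollary~\ref{c:env}.

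For the upper bound, let the right-hand side of \eqref{e:Hbar} be finite. By \eqref{e:trunc} for $\hat g$, dominated convergence in the bulk term, and lower semicontinuity of $\overline H$, we may assume that $u$ is bounded. Then $u\in SBV$. Take $\phi$ from Lemma~\ref{l:qc} with $F=\nabla u$. The function $u+\phi$ has the same jumps as $u$, and we apply Lemma~\ref{l:surf}(b) to it. The resulting $u'$ satisfies $\|u'-u\|_{L^1}\le C\delta$ and
\[
H(u')\le\int_\Omega\Psi^\qc(\nabla u)\dx+H_{\hat g}(u)+(2+\Psi(0))\delta.\qedhere
\]
\end{proof}

\section{Phase-field approximation}\label{s:pf}

\subsection{Model}
We assume (H1)--(H5) from now on. The function $\Psi_\infty$ is continuous, positively $q$-homogeneous and comparable to $|\xi|^q$. For every $\delta>0$,
\begin{equation}\label{e:rec}
|\Psi(\xi)-\Psi_\infty(\xi)|\le\delta\Psi_\infty(\xi)+C_\delta.
\end{equation}
A \emph{pair} on an open set $A$ is an element of $W^{1,q}(A;\R^m\times[0,1])$. We indicate the domain of integration as a last argument. For $M\in(0,\infty]$ we define, as in \cite{CFI25b},
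\begin{align*}
\calP_\eps(s;A)&:=\int_A\Big(\frac{W(s)}\eps+\eps^{q-1}|\nabla s|_*^q\Big)\dx,\\
\calF_\eps^M(u,s;A)&:=\int_A\big(M^{q-1}\wedge\eps^{q-1}f^q(s)\big)\Psi_\infty(\nabla u)\dx+\calP_\eps(s;A),
\end{align*}
with the convention $\infty\cdot0=0$. A change of variables shows that
\begin{equation}\label{e:scale}
\calF_\eps^M(u,s;x+\rho A)=\rho^{n-1}\calF_{\eps/\rho}^{M/\rho}\big(u(x+\rho\,\cdot),s(x+\rho\,\cdot);A\big).
\end{equation}
For $t\in(0,1]$ and $y\ge0$, Young's inequality gives
\begin{equation}\label{e:young}
\eps^{q-1}f^q(t)y^q+\frac{W(t)}\eps\ge\sigma(t)y,\qquad\eps^{q-1}y^q+\frac{W(t)}\eps\ge W(t)^{1/q'}y.
\end{equation}

Fix a radial mollifier $\omega\in C_c^\infty(B_1;[0,\infty))$ and let $\omega_r:=r^{-n}\omega(\cdot/r)$. Set
\[
\theta(r):=1\wedge(2-r)_+,\qquad U_{z,\nu}:=u_{z,\nu}*\omega,\qquad S_\nu(x):=\theta(|x\cdot\nu|).
\]
Note that $S_\nu=1$, and hence $f(S_\nu)=0$, wherever $\nabla U_{z,\nu}\ne0$. A \emph{cell} for $(z,\nu)$ is a pair $(u,s)$ on some cube $Q_T^\nu$, $T\ge4$, which equals $(U_{z,\nu},S_\nu)$ near $\partial Q^\nu_T$. The surface density in Theorem~\ref{t:gamma} is
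\begin{equation}\label{e:cell}
g(z,\nu):=\inf\frac1{T^{n-1}}\int_{Q_T^\nu}\big(f^q(s)\Psi_\infty(\nabla u)+W(s)+|\nabla s|_*^q\big)\dx,
\end{equation}
where the infimum runs over all cells, of any size. The two densities of \cite{CFI25b} are
\[
g_{\inf}(z,\nu):=\inf\liminf_j\calF_{\eps_j}^{M_j}(u_j,s_j;Q^\nu),\qquad g_{\sup}(z,\nu):=\inf\liminf_j\calF_{\eps_j}^\infty(u_j,s_j;Q^\nu),
\]
with infima over all $\eps_j\to0$, $M_j\to\infty$ and pairs with $u_j\to u_{z,\nu}$ in $L^1$.

\subsection{Characterizations of the surface energy density}
The following proposition is the main step. It removes the cutoff $M$ at a small cost.

\begin{proposition}\label{p:rigid}
Let $\kappa\in(0,1)$ and let $A'\subset\subset A$ be bounded open sets. There is $\eps_0>0$ with the following property. Let $\eps<\eps_0$, $M\in[1,\infty)$, and let $(u,s)$ be a pair on $A$ with $u$ bounded. Set $E:=\calF_\eps^M(u,s;A)$. Then there is a pair $(\tilde u,\tilde s)$ on $A'$ with $|\tilde u-u|+|\tilde s-s|\le\kappa$ and
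\[
\calF_\eps^\infty(\tilde u,\tilde s;A')\le(1+C\kappa)E+C_\kappa\Big(\frac{\calL^n(A)}M\Big)^{1/q'}E^{1/q}.
\]
\end{proposition}
\begin{proof}
{\bf Step~1. Choice of a damage level.}
By (H5) there are arbitrarily small $\tau$ with $\sigma(\tau)=\min_{(0,\tau]}\sigma$. Let $K:=\lceil1/\kappa\rceil$ and choose numbers $\frac12>\tau_0>\dots>\tau_K$ with this property, such that
\[
\tau_0+\frac{2\tau_0}{f(\tau_0)}\le\kappa,\qquad\tau_{k+1}<\frac{\tau_k}2,\qquad\sigma(\tau_k)\le\kappa\sigma(\tau_{k+1}).
\]
They depend only on $\kappa$. As $W$ is nondecreasing, also $f(\tau_k)\le\kappa f(\tau_{k+1})$. Each point lies in at most two of the sets $\{\tau_{k+1}<s<2\tau_k\}$, $0\le k<K$. We can thus fix $k$ such that, with $\tau:=\tau_k$,
\begin{equation}\label{e:layer}
\calF_\eps^M(u,s;L)\le2\kappa E,\qquad L:=\{\tau_{k+1}<s<2\tau\}.
\end{equation}
Set $a(t):=\eps^{q-1}f^q(t)$. The opening and the width of a diffuse crack of depth $\tau$ are
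\[
\eta:=\frac\tau{f(\tau)},\qquad r:=\frac{\eps\tau}{W(\tau)^{1/q}}.
\]
They satisfy
\begin{equation}\label{e:id}
a(\tau)\frac{\eta^q}{\tau^q}=\eps^{q-1},\qquad\eps^{q-1}\frac{\tau^q}{r^q}=\frac{W(\tau)}\eps,\qquad r\frac{W(\tau)}\eps=\tau W(\tau)^{1/q'}=\eta\sigma(\tau).
\end{equation}
We take $\eps_0$ so small that $a(\tau_K)\le1$ and $r<\dist(A',\partial A)$, whichever $k$ is selected. In particular the cutoff is inactive on $\{s\ge\tau_K\}$. All errors will be bounded by multiples of
\[
\mathcal R:=\kappa E+\sigma(\tau_K)\big(\calL^n(A)/M\big)^{1/q'}E^{1/q}.
\]

{\bf Step~2. Estimates below this level.}
We claim that
\begin{equation}\label{e:below}
\int_{\{s<2\tau\}}a(s\vee\tau)|\nabla u|^q\dx+\sigma(\tau)\int_{\{s<\tau\}}|\nabla u|\dx\le C\mathcal R.
\end{equation}
On $L$ we have $a(s\vee\tau)\le M^{q-1}\wedge a(s)$. On $\{s\le\tau_{k+1}\}$ we have $a(\tau)\le\kappa a(\tau_{k+1})\le\kappa(M^{q-1}\wedge a(s))$. With \eqref{e:layer}, this bounds the first term.

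For the second, let $Y:=\{a(s)>M^{q-1}\}$. H\"older's inequality gives $\int_Y|\nabla u|\dx\le C(\calL^n(A)/M)^{1/q'}E^{1/q}$. Outside $Y$ the energy density controls $\sigma(s)|\nabla u|$, by \eqref{e:young}. Moreover $\sigma(\tau)\le\sigma(s)$ if $0<s<\tau$, and $\sigma(\tau)\le\kappa\sigma(s)$ if $0<s\le\tau_{k+1}$. Using \eqref{e:layer} again, we obtain \eqref{e:below}.

The set $L':=\{\tau/2<s<\tau\}$ is contained in $L$, and $W(\tau)\le cW(s)$ there. By \eqref{e:young} and \eqref{e:layer},
\begin{equation}\label{e:Lprime}
\frac{W(\tau)}\eps\calL^n(L')+W(\tau)^{1/q'}\int_{L'}|\nabla s|\dx\le C\mathcal R.
\end{equation}
The coarea formula then provides $t\in(\tau/2,\tau)$ such that $G:=\{s<t\}$ satisfies
\begin{equation}\label{e:perG}
\tau W(\tau)^{1/q'}\Per(G;A)\le C\mathcal R.
\end{equation}

{\bf Step~3. A partition and its regularization.}
Let $\pi$ be the rounding map with mesh $\eta/\sqrt m$, and let $G^{(1)}$ be the set of points of density one of $G$. By \eqref{e:coarea} we can choose the shift so that $\pi(u)\in PC(A)$ and
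\[
\calH^{n-1}(J_{\pi(u)}\cap G^{(1)})\le\frac C\eta\int_G|\nabla u|\dx.
\]
Let $c_1,\dots,c_I$ be the values of $\pi(u)$. Set $D_i:=G\cap\{\pi(u)=c_i\}$ for $i\ge1$, and $D_0:=A\setminus G$. Then $|u-c_i|\le\eta$ on $D_i$ for $i\ge1$. Up to null sets, the reduced boundaries of the $D_i$ lie in $\partial^*G\cup(J_{\pi(u)}\cap G^{(1)})$, and each point belongs to at most two of them. By \eqref{e:id}, \eqref{e:below} and \eqref{e:perG}, the number $P:=\sum_{i\ge0}\Per(D_i;A)$ satisfies $\eta\sigma(\tau)P\le C\mathcal R$.

On $A'$ let $\lambda_i:=\chi_{D_i}*\omega_r$. Then $\sum_{i\ge0}\lambda_i=1$, $|\nabla\lambda_i|\le C/r$ and $\|\lambda_i-\chi_{D_i}\|_{L^1(A')}\le r\Per(D_i;A)$. Hence the set
\[
B:=\bigcup_{i\ge0}\big\{x\in A'\cap D_i:\lambda_i(x)\le\tfrac45\big\}
\]
has volume at most $5rP$. By \eqref{e:id},
\begin{equation}\label{e:bad}
\frac{W(\tau)}\eps\calL^n(B)\le C\mathcal R.
\end{equation}
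For $i\ge1$ put $\alpha_i:=\theta(8-10\lambda_i)$ and $\beta_i:=\theta(9-10\lambda_i)$. Thus $\alpha_i$ rises from $0$ to $1$ as $\lambda_i$ crosses $[\frac6{10},\frac7{10}]$, and $\beta_i$ does so as $\lambda_i$ crosses $[\frac7{10},\frac8{10}]$. The $\alpha_i$ have disjoint supports, and $\alpha_i=1$ where $\beta_i>0$. Outside $B$, one of the $\lambda_i$ exceeds $\frac45$ and the others are less than $\frac15$. Therefore
\[
\sum_{i\ge1}\big(|\nabla\alpha_i|+|\nabla\beta_i|\big)\le\frac Cr\chi_B.
\]

{\bf Step~4. Construction.}
Let $\Pi$ be the nearest-point projection of $\R^m$ onto the closed ball of radius $2\eta$. Define
\begin{gather*}
\tilde u:=u-\theta\Big(\frac s\tau\Big)\sum_{i\ge1}\alpha_i\,\Pi(u-c_i),\\
\psi:=1-\sum_{i\ge1}\beta_i\,\theta\Big(\frac{|u-c_i|}\eta\Big),\qquad\tilde s:=s\vee\tau\psi.
\end{gather*}
Then $(\tilde u,\tilde s)$ is a pair on $A'$ with $|\tilde u-u|+|\tilde s-s|\le2\eta+\tau\le\kappa$. It has three properties.
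\begin{itemize}
\item[(a)] On $\{s\ge2\tau\}$ it coincides with $(u,s)$.
\item[(b)] $\nabla\tilde u=0$ a.e.\ on $\{\tilde s<\tau\}$. Indeed, at such a point $s<\tau$ and $\psi<1$. So for some $i\ge1$ we have $\beta_i>0$ and $|u-c_i|<2\eta$, which gives $\tilde u=c_i$.
\item[(c)] $\{\tilde s>s\}\subset\{s<\tau\}\cap(B\cup L')$. Indeed, $\psi=0$ on $D_i\setminus B$ for $i\ge1$, and $s>\tau/2$ on $D_0$.
\end{itemize}
Furthermore, almost everywhere,
\[
|\nabla\tilde u|\le2|\nabla u|+\frac{2\eta}\tau|\nabla s|\chi_L+\frac{C\eta}r\chi_B,\qquad|\nabla\psi|\le\frac{|\nabla u|}\eta+\frac Cr\chi_B.
\]

{\bf Step~5. Estimate of the energy.}
On $\{s\ge2\tau\}$ the elastic energy is unchanged, by (a) and because the cutoff is inactive. On $\{s<2\tau\}$, property (b), monotonicity of $a$, and \eqref{e:id} give
\begin{align*}
a(\tilde s)\Psi_\infty(\nabla\tilde u)&\le Ca(s\vee\tau)|\nabla\tilde u|^q\\
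&\le Ca(s\vee\tau)|\nabla u|^q+C\eps^{q-1}|\nabla s|^q\chi_L+C\frac{W(\tau)}\eps\chi_B.
\end{align*}
The integrand of $\calP_\eps$ is unchanged a.e.\ on $\{\tilde s=s\}$. On $\{\tilde s>s\}$, property (c) and \eqref{e:id} give
\[
\frac{W(\tilde s)}\eps+\eps^{q-1}|\nabla\tilde s|_*^q\le Ca(s\vee\tau)|\nabla u|^q+C\frac{W(\tau)}\eps\chi_{B\cup L'}.
\]
By \eqref{e:layer}, \eqref{e:below}, \eqref{e:Lprime} and \eqref{e:bad}, the integrals of the two right-hand sides over the respective sets are at most $C\mathcal R$. Hence $\calF_\eps^\infty(\tilde u,\tilde s;A')\le E+C\mathcal R$.
\end{proof}

\begin{proposition}\label{p:cell}
Let $\eps_j\to0$ and $M_j\to\infty$, and let $(u_j,s_j)$ be pairs on $Q^\nu$ with $u_j\to u_{z,\nu}$ in measure. Then
\[
g(z,\nu)\le\liminf_{j\to\infty}\calF_{\eps_j}^{M_j}(u_j,s_j;Q^\nu).
\]
\end{proposition}
\begin{proof}
We may assume that $1\le M_j<\infty$ and that the energies tend to some $\Lambda<\infty$. Then $s_j\to0$ in measure, and hence in $L^q$.

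{\bf Step~1. Truncation and removal of the cutoff.}
The map $\mathcal T_k(y):=\big(|y|\wedge(2^{k+1}-|y|)_+\big)y/|y|$, with $\mathcal T_k(0):=0$, is $1$-Lipschitz. Replacing $u_j$ by $\mathcal T_k(u_j)$ can increase the energy density only on $\{2^k<|u_j|<2^{k+1}\}$, and only by a factor $C$. Fix $N$ with $2^N>|z|$, and choose $k\in\{N+1,\dots,2N\}$ for each $j$ by averaging. We obtain a bounded sequence converging to $u_{z,\nu}$ in $L^q$, with energy at most $(1+C/N)\Lambda+o(1)$.

Fix $\rho\in(0,1)$ and let $Q:=Q_\rho^\nu$. Apply Proposition~\ref{p:rigid} with $A'=Q$, $A=Q^\nu$ and $\kappa_j\to0$ sufficiently slowly. This gives pairs on $Q$, still denoted by $(u_j,s_j)$, with
\[
(u_j,s_j)\to(u_{z,\nu},0)\text{ in }L^q,\qquad\limsup_j\calF_{\eps_j}^\infty(u_j,s_j;Q)\le(1+C/N)\Lambda.
\]

{\bf Step~2. Boundary values.}
This is a variant of \cite[Proposition~4.4]{CFI25b}. Let $(U_j,S_j):=(U_{z,\nu},S_\nu)(\cdot/\eps_j)$ and $d:=\dist(\cdot,\partial Q)$. Fix $\delta\in(0,\rho/4)$ and $\tau\in(0,1)$. For large $j$ the set $Q\cap\{d<\delta\}$ contains at least $\delta/(4\eps_j)$ disjoint layers $Q\cap\{b<d<b+3\eps_j\}$ with $b>0$. By averaging we can choose one, $R_j$, such that
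\begin{equation}\label{e:Rj}
\calF_{\eps_j}^\infty(u_j,s_j;R_j)+\frac1{\eps_j}\int_{R_j}\big(|u_j-U_j|^q+s_j^q\big)\dx\to0.
\end{equation}
For $l=0,1,2$ let $\phi_l:=1\wedge((d-b)/\eps_j-l)_+$. Define
\[
u_j':=\phi_1u_j+(1-\phi_1)U_j,\qquad s_j':=\max\{\phi_0s_j,\ (1-\phi_2)S_j,\ \tau(\phi_0-\phi_2)\}.
\]
This pair equals $(u_j,s_j)$ for $d\ge b+3\eps_j$. It equals $(U_j,S_j)$ for $d\le b$, where its energy is at most $C\delta$.

In $R_j$ we have $s_j'\ge s_j$ where $\phi_1>0$, $s_j'\ge S_j$ where $\phi_1<1$, and $s_j'\ge\tau$ where $0<\phi_1<1$. Since $f(S_j)=0$ where $\nabla U_j\neq0$, the elastic energy in $R_j$ is at most
\[
C\calF_{\eps_j}^\infty(u_j,s_j;R_j)+\frac{Cf^q(\tau)}{\eps_j}\int_{R_j}|u_j-U_j|^q\dx,
\]
which tends to zero. The term $\calP_{\eps_j}(s_j';R_j)$ is bounded by the sum of the contributions of the three functions in the maximum. The first tends to zero by \eqref{e:Rj}. The second is at most $C\delta$, as $\{S_j>0,\ d<\delta\}$ has volume at most $C\delta\eps_j$. The third is at most $C(W(\tau)+\tau^q)$, as $\calL^n(R_j)\le C\eps_j$.

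After rescaling, $(u_j',s_j')$ is a cell with $T=\rho/\eps_j$. By \eqref{e:scale},
\[
\rho^{n-1}g(z,\nu)\le(1+C/N)\Lambda+C(\delta+W(\tau)+\tau^q).
\]
Let $\delta,\tau\to0$, $\rho\to1$ and $N\to\infty$.
\end{proof}

\begin{corollary}\label{c:equal}
We have $g_{\inf}=g_{\sup}=g$. Moreover, for any choice of $Q^\nu$, the infimum in \eqref{e:cell} at fixed $T$ converges to $g(z,\nu)$ as $T\to\infty$.
\end{corollary}
\begin{proof}
Proposition~\ref{p:cell} gives $g\le g_{\inf}$, and clearly $g_{\inf}\le g_{\sup}$. Take a cell $(u,s)$ of size $T$. Arrange copies of it, scaled by $\eps$, in a grid along $\nu^\perp$. Keep those contained in $Q^\nu$, and use $(U_{z,\nu},S_\nu)(\cdot/\eps)$ elsewhere. The uncovered part of the midplane has area $O(\eps)$. The resulting pairs converge to $(u_{z,\nu},0)$ in $L^1$, and their energies $\calF_\eps^\infty$ converge to $T^{1-n}\calF_1^\infty(u,s;Q_T^\nu)$. Thus $g_{\sup}\le g$. After rescaling these pairs are cells of size $1/\eps$, which proves the second assertion.
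\end{proof}

\subsection{Structural properties of the surface energy density}

\begin{lemma}\label{l:g}
The function $g_0$ in \eqref{e:g0} is a superlinear modulus. The density $g$ is continuous, satisfies \eqref{e:sym}, and $\frac1Cg_0(|z|)\le g(z,\nu)\le Cg_0(|z|)$.
\end{lemma}
\begin{proof}
The function $g_0$ is concave and nondecreasing, and tends to $g_0(0)=0$ at zero. For every $\tau\in(0,1)$ we have $g_0(r)\ge\Phi(\tau)\wedge r\min_{(0,\tau]}\sigma$. Hence it is a superlinear modulus. The map $(u,s)\mapsto(u-z,s)$ proves \eqref{e:sym}. Proposition~\ref{p:cell}, applied to $(0,0)$, gives $g(0,\nu)=0$. Let now $z\ne0$.

Consider a cell of finite energy. On almost every segment crossing it in direction $\nu$, the map $u$ goes from $0$ to $z$, with zero derivative a.e.\ on $\{s=0\}$. The function $s$ vanishes at the endpoints and has a maximum $t>0$. By \eqref{e:young}, the energy on the segment is at least $\frac1C(\Phi(t)+|z|\min_{(0,t]}\sigma)\ge\frac1Cg_0(|z|)$. This proves the lower bound.

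For the upper bound fix $t\in(0,1)$ and consider the following one-dimensional profile. First $s$ rises linearly from $0$ to $t$ over a length $tW(t)^{-1/q}$. Then $s=t$, while $u$ goes linearly from $0$ to $z$ over a length $|z|f(t)W(t)^{-1/q}$. Finally $s$ returns to $0$ as it rose. The energy is at most $C(tW(t)^{1/q'}+|z|\sigma(t))$, and $tW(t)^{1/q'}\le C\Phi(t)$ by (H4). Apply Proposition~\ref{p:cell} to this profile evaluated at $x\cdot\nu/\eps_j$, and take the infimum over $t$.

Continuity at $z=0$ follows from the upper bound. If $(u,s)$ is a cell for $(z,\nu)$, $\Lambda\in\R^{m\times m}$ and $R$ is a rotation, then $(\Lambda u,s)\circ R^T$ is a cell for $(\Lambda z,R\nu)$. As $\Lambda$ and $R$ tend to the identity, $\Psi_\infty(\Lambda\xi R^T)\le(1+o(1))\Psi_\infty(\xi)$ and $|Ry|_*\le(1+o(1))|y|_*$, uniformly in $\xi$ and $y$. Hence $g(\Lambda z,R\nu)\le(1+o(1))g(z,\nu)$, uniformly in $(z,\nu)$. Together with the same estimate for the inverses, this gives continuity at $z\ne0$.
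\end{proof}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-liminf}

\begin{proposition}\label{p:liminf}
If $\eps_j\to0$ and $(u_j,s_j)\to(u,s)$ in $L^1(\Omega;\R^{m+1})$, then $\calF(u,s)\le\liminf_j\calF_{\eps_j}(u_j,s_j)$.
\end{proposition}
\begin{proof}
We may assume that the energies converge and are bounded by some $E$. We may also assume that their integrands $e_j$ converge weakly-$*$ to a measure $\mu$. Since $\int_\Omega W(s_j)\dx\le\eps_jE$, we have $s=0$.

{\bf Step~1. Comparison with $GSBV$ functions.}
Fix $L\ge2$ so large that $\Psi(\xi)>L^{q'}$ implies $|\xi|^q\le2c\Psi(\xi)$. There are $R>0$ and $c_L\in(0,1]$ such that $\varphi\ge1-1/L$ on $[R,\infty]$ and $\varphi(r)\ge c_Lr$ on $[0,R]$. Choose $\tau\in(0,1)$ with $c_L\sigma\ge L$ on $(0,\tau]$. Let $h_L$ be as in Proposition~\ref{p:bulk}. By \eqref{e:young},
\begin{equation}\label{e:hL}
e_j\ge(1-1/L)\,h_L(\nabla u_j)\qquad\text{on }\{s_j\le\tau\}.
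\end{equation}
By \eqref{e:young} and the coarea formula there are $t_j\in(\tau/2,\tau)$ such that $G_j:=\{s_j<t_j\}$ has perimeter at most $C_L$ in $\Omega$. Here and below in this proof $C_L$ may depend on $E$.

The functions $v_j:=u_j\chi_{G_j}$ belong to $(GSBV(\Omega))^m$, converge to $u$ in measure, and satisfy $\calH^{n-1}(J_{v_j})\le C_L$. Split $G_j$ according to whether $\Psi(\nabla u_j)\le L^{q'}$ or not. By \eqref{e:hL}, $\nabla v_j$ is the sum of a field bounded by $C_L$ and a field of $L^1$ norm at most $CE/L$. In particular (F1) applies.

{\bf Step~2. The limit has no Cantor part.}
We use the chain rule argument of \cite{AM97}. Let $y_j$ and $y$ be corresponding components of $v_j^K$ and $u^K$. Let $\zeta(t)$ be $\frac1k\sin kt$ or $\frac1k\cos kt$. By Step~1, $D\zeta(y_j)$ is the sum of a field bounded by $C_L$ and a measure of mass at most $CE/L+C_L/k$. In the limit, the singular part of $D\zeta(y)$ obeys the latter bound.

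The Cantor part of $D\zeta(y)$ is $\zeta'(\tilde y)D^cy$, where $\tilde y$ is the approximate limit. Since $|\sin|+|\cos|\ge1$, we obtain $|D^cy|(\Omega)\le2CE/L+2C_L/k$. Letting $k\to\infty$ and then $L\to\infty$ shows that $u\in(GSBV(\Omega))^m$.

{\bf Step~3. The bulk energy.}
Apply Proposition~\ref{p:bulk}(i) to $v_j$ on a ball $B\subset\subset\Omega$, with $h=h_L^\qc$, $r=1$ and the modulus $1\wedge\sqrt{\cdot}$. By \eqref{e:hL} and $\calL^n(\Omega\setminus G_j)\to0$,
\[
(1-1/L)\int_Bh_L^\qc(\nabla u)\dx\le\mu(\overline B).
\]
Let $L\to\infty$, use Proposition~\ref{p:bulk}(ii), and differentiate. This gives $\mu\ge\Psi^\qc(\nabla u)\calL^n$. In particular $\nabla u\in L^q$.

{\bf Step~4. The surface energy.}
Fix $\delta\in(0,1)$. By (H2) there is $M>0$ such that $\varphi(r)\ge(1-\delta)(M^{q-1}\wedge r)$ for all $r$. With \eqref{e:rec} and $\varphi\le1$, this yields
\[
\calF_{\eps_j}(u_j,s_j;A)\ge(1-\delta)^2\calF_{\eps_j}^M(u_j,s_j;A)-C_\delta\calL^n(A)
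\]
for all open $A\subset\Omega$. Let $x\in J_u$ be a point with finite traces at which $\Theta_\mu$ exists. Take $A=x+\rho Q^{\nu_u(x)}$, rescale by \eqref{e:scale}, and subtract $u^-(x)$. Let first $j\to\infty$ and then $\rho\to0$. A diagonal sequence satisfies the assumptions of Proposition~\ref{p:cell}, with parameters $\eps_j/\rho\to0$ and $M/\rho\to\infty$. Thus $\Theta_\mu(x)\ge(1-\delta)^2g([u](x),\nu_u(x))$.

By (F2), $\mu\ge g([u],\nu_u)\calH^{n-1}\res J_u$. This measure and the one in Step~3 are mutually singular. Therefore $\calF(u,0)\le\mu(\Omega)\le\lim_j\calF_{\eps_j}(u_j,s_j)$.
\end{proof}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-limsup}
Let $\calF''(u;A)$ be the $\Gamma(L^1(A))$-limsup of $\calF_\eps(\cdot,\cdot\,;A)$ at $(u,0)$. It is lower semicontinuous in $u$ and increasing in $A$.

\begin{proposition}\label{p:limsup}
For every $u\in PA$ we have $\calF''(u;\Omega)\le\calF(u,0)$.
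\end{proposition}
\begin{proof}
{\bf Step~1. Preparation of $u$.}
Let $\Sigma$ be the union of the faces of the finitely many simplexes which meet $\overline\Omega$. Fix $\delta\in(0,\frac12)$. Take $\phi$ from Lemma~\ref{l:qc}, applied on $\Omega\setminus\Sigma$ with $F=\nabla u$.

Let $\rho>0$. By (F3) there are finitely many disjoint cubes $Q_i=x_i+\rho_i\overline{Q^{\nu_i}}$ in $\Omega\setminus\operatorname{supp}\phi$, with $\rho_i\le\rho$, such that $\Sigma\cap Q_i$ is the midplane of $Q_i$ and $\calH^{n-1}(\Sigma\cap\Omega\setminus\bigcup_iQ_i)\le\delta$. The map $u$ is affine on each half of $Q_i$. Let $z_i$ be its jump at $x_i$, possibly zero, and let $u_{x_i}$ be as in \eqref{e:ux}.

Set $Q_i':=x_i+(1-\delta)\rho_iQ^{\nu_i}$. Choose cutoff functions $\zeta_i$, supported in the interior of $Q_i$ and equal to $1$ near $\overline{Q_i'}$, with $|\nabla\zeta_i|\le C/(\delta\rho_i)$. Define
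\[
w:=u+\phi+\sum_i\zeta_i(u_{x_i}-u).
\]
In $Q_i$ we have $|w-u|\le C_u\rho_i$ and $|\nabla w|\le C_u/\delta$. The cubes have total volume at most $C_u\rho$, and $g$ is continuous. So for small $\rho$ we obtain $|w-u|\le\delta$ and
\begin{equation}\label{e:w}
\int_\Omega\Psi(\nabla w)\dx+\sum_i\rho_i^{n-1}g(z_i,\nu_i)\le\calF(u,0)+2\delta.
\end{equation}

{\bf Step~2. Construction in the interior.}
Let $A\subset\subset\Omega$ be open and contain all the $Q_i$. For small $\eps$ consider on $A$ the pair
\[
\big(w*\omega_\eps,\ \theta(\dist(\cdot,\Sigma)/\eps)\big).
\]
In $Q_i'$ it equals $(u^-(x_i)+U_{z_i,\nu_i},S_{\nu_i})((\cdot-x_i)/\eps)$. For each $i$ fix a cell $(v_i,s_i)$, of size $T_i$, which is optimal for $g(z_i,\nu_i)$ up to $\delta$. Insert copies of $(u^-(x_i)+v_i,s_i)$, scaled by $\eps$, along the midplane of $Q_i'$, as in the proof of Corollary~\ref{c:equal}. The resulting pairs converge to $(w,0)$ in $L^1(A)$.

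The elastic energy of one copy is $\eps^{n-1}$ times
\[
\int_{Q_{T_i}^{\nu_i}}\eps^{1-q}\varphi\big(\eps^{q-1}f^q(s_i)\big)\,\eps^q\Psi(\nabla v_i/\eps)\dx.
\]
Since $\varphi(r)\le1\wedge Cr$ and $\nabla v_i=0$ a.e.\ on $\{s_i=0\}$, the integrand is bounded by $Cf^q(s_i)|\nabla v_i|^q+C\eps$. It converges a.e.\ to $f^q(s_i)\Psi_\infty(\nabla v_i)$. There are at most $(\rho_i/(\eps T_i))^{n-1}$ copies in $Q_i'$. By dominated convergence, their total energy is in the limit at most $\rho_i^{n-1}(g(z_i,\nu_i)+\delta)$.

Outside the copies, the elastic energy density vanishes within distance $\eps$ of $\Sigma$. Elsewhere it is at most $\Psi((\nabla w)*\omega_\eps)$, whose integral tends to $\int_A\Psi(\nabla w)\dx$. The integrand of $\calP_\eps$ outside the copies is at most $C/\eps$, and vanishes at distance larger than $2\eps$ from $\Sigma$. The part of this neighbourhood which lies in $Q_i'$ and is not covered by copies has volume $O(\eps^2)$. As $\Sigma$ is polyhedral, the limiting contribution of $\calP_\eps$ outside the copies is at most $C\calH^{n-1}(\Sigma\cap\overline A\setminus\bigcup_iQ_i')\le C_u\delta$.

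By \eqref{e:w} we obtain $\calF''(w;A)\le\calF(u,0)+C_u\delta$. By monotonicity this holds for every open $A\subset\subset\Omega$. Letting $\delta\to0$ gives $\calF''(u;A)\le\calF(u,0)$.

{\bf Step~3. The boundary.}
Since $\Omega$ is Lipschitz, the flow of a smooth vector field transversal to $\partial\Omega$ provides diffeomorphisms $X_k$ of $\R^n$ which tend to the identity in $C^1$ and satisfy $X_k(\overline\Omega)\subset\Omega$ (see \cite{HMT07}). By continuity, \eqref{e:Psi} and \eqref{e:rec}, we have $\Psi(\xi R)\le(1+o(1))\Psi(\xi)+o(1)$, uniformly in $\xi$, as the matrix $R$ tends to the identity. Composing recovery sequences with $X_k$ gives
\[
\calF''(u\circ X_k;\Omega)\le(1+o(1))\calF''(u;X_k(\Omega))+o(1)\le\calF(u,0)+o(1).
\]
As $u\circ X_k\to u$ in $L^1(\Omega;\R^m)$, the assertion follows by lower semicontinuity.
\end{proof}

The last ingredient is the density theorem \cite[Theorem~1.1 and Corollary~2.4]{CFI25a}.

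\begin{theorem}\label{t:density}
Let $g_0$ be a modulus. Let $u\in(GSBV\cap L^1(\Omega))^m$ satisfy $\nabla u\in L^q$ and $\int_{J_u}g_0(|[u]|)\dH<\infty$. There are $u_j\in PA$ with $u_j\to u$ in $L^1(\Omega)$ and $\nabla u_j\to\nabla u$ in $L^q(\Omega)$, such that $H_g(u_j;\Omega)\to H_g(u;\Omega)$ for every continuous $g\ge0$ satisfying \eqref{e:sym}, $g(0,\nu)=0$ and $g(z+z',\nu)\le g(z,\nu)+Cg_0(|z'|)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:gamma}]
The lower bound is Proposition~\ref{p:liminf}. For the upper bound we first check that $g$ is subadditive. Take $\Omega=Q^\nu$ and $u_h:=u_{z,\nu}+u_{z',\nu}(\cdot-h\nu)$, $h>0$. By Propositions~\ref{p:liminf} and~\ref{p:limsup},
\[
\Psi^\qc(0)+g(z+z',\nu)\le\liminf_{h\to0}\calF''(u_h;Q^\nu)\le\Psi^\qc(0)+g(z,\nu)+g(z',\nu).
\]
In view of Lemma~\ref{l:g}, Theorem~\ref{t:density} now applies on any $\Omega$ to every $u$ with $\calF(u,0)<\infty$. It gives $u_j\in PA$ with $u_j\to u$ in $L^1$ and $\calF(u_j,0)\to\calF(u,0)$. By Proposition~\ref{p:limsup} and lower semicontinuity, $\calF''(u;\Omega)\le\calF(u,0)$.

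Being a $\Gamma$-limit, $\calF$ is lower semicontinuous. Testing this on the sequences \eqref{e:tile} shows that $g$ is $BV$-elliptic. The remaining properties of $g$ are in Lemma~\ref{l:g}.
\end{proof}

\begin{remark}\label{r:1d}
The one-dimensional formula of \cite[Theorem~1.4]{CFI25b} can fail without the projection property. Consider that model with $m=1$, $n=q=2$ and $\Psi(\xi)=\xi_1^2+\lambda^2\xi_2^2$, $\lambda>1$. Let $\gamma:=2/(p+1)$, and let $g^{1D}(z,\nu)$ be the infimum of the energy over profiles depending only on $x\cdot\nu$. Proposition~\ref{p:cell} gives $g\le g^{1D}$. The one-dimensional estimates in the proof of Lemma~\ref{l:g} show that $g^{1D}(z,\nu)$ is comparable to $1\wedge(|z|\Psi(\nu)^{1/2})^\gamma$, with constants independent of $\lambda$.

Take $z=1/\lambda$ and a unit vector $\nu$ with $\nu_1>0$ and $\nu_2=\lambda^{-\gamma}$. Lower semicontinuity along staircases gives
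\[
g(z,\nu)\le\nu_1g(z,e_1)+\nu_2g(z,e_2)\le C\lambda^{-\gamma},\qquad\text{whereas}\qquad g^{1D}(z,\nu)\ge\tfrac1C\lambda^{-\gamma^2}.
\]
Since $\gamma<1$, we have $g(z,\nu)<g^{1D}(z,\nu)$ for large $\lambda$.
\end{remark}

\end{document}
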